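\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\def\pp{\partial}
\def\na{\nabla}
\def\R{\mathbb{R}}
\def\lr{\langle\nabla\rangle}
\def\lt{\langle t\rangle}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cL{\mathcal{L}}
\def\Tin{\Theta^{\mathrm{in}}}
\allowdisplaybreaks
\numberwithin{equation}{section}

\begin{document}
\title[The compressible 2D MHD system in flux coordinates]
{Global small solutions to the compressible 2D non-resistive MHD system:
a short proof in flux coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of J.~Wu and Y.~Wu on the global
existence and decay of small solutions to the two-dimensional compressible
viscous MHD system without magnetic diffusion. The magnetic potential is
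taken as a space variable. The slowest unknown then obeys a linear
equation, and after one quadratic correction the forcing is integrable in
time. All decay rates follow from one matrix inequality and one application
of Duhamel's formula. The proof covers every Sobolev index $M\ge8$, every
increasing pressure law, and needs no smallness of the second viscosity.
One estimate in the original statement is false at the endpoint $\gamma=1$
of its parameter range, and we replace it by the sharp one.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the Cauchy problem in $\R^2$ for the
compressible magnetohydrodynamic (MHD) system with viscosity and no
resistivity,
\begin{equation}\label{mhd}
\begin{cases}
\pp_t\rho+\na\cdot(\rho\vec u)=0,\\
\pp_t(\rho\vec u)+\na\cdot(\rho\vec u\otimes\vec u)-L\vec u+\na P(\rho)
 =\vec b\cdot\na\vec b-\frac12\na|\vec b|^2,\\
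\pp_t\vec b+\vec u\cdot\na\vec b+\vec b\,\na\cdot\vec u=\vec b\cdot\na\vec u,
 \qquad \na\cdot\vec b=0,
\end{cases}
\end{equation}
near the state $\rho=1$, $\vec u=0$, $\vec b=(1,0)$. We write
$\vec u=(u,v)$ and $L\vec u=\Delta\vec u+\lambda\na(\na\cdot\vec u)$, where
$\lambda>-1$. The pressure $P$ is smooth on $(0,\infty)$ with $P'>0$, and
$\nu=P'(1)$. All polytropic laws are included.

Our aim is a simple proof of the main theorem of Wu and Wu \cite{WW}, with
all of its decay rates. In terms of a potential,
$\vec b=(\pp_y\phi,-\pp_x\phi)$, the system reads
\begin{equation}\label{pot}
\begin{cases}
\pp_t\rho+\na\cdot(\rho\vec u)=0,\\
\pp_t(\rho\vec u)+\na\cdot(\rho\vec u\otimes\vec u)-L\vec u+\na P(\rho)
 =-\na\phi\,\Delta\phi,\\
\pp_t\phi+\vec u\cdot\na\phi=0.
\end{cases}
\end{equation}
This is the system solved in \cite{WW}. (The term $\vec b\,\na\cdot\vec u$
is missing from the first display of that paper, but it is implied by the
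equation for $\phi$.)

We recall the functional setting of \cite{WW}. Put $n=\rho-1$,
$\psi=\phi-y$ and $U=(n,\vec u,\na\psi)$, and write $\|\cdot\|_p$ for the
norm of $L^p(\R^2)$. Fix an integer $M\ge8$ and numbers $\epsilon>0$,
$\gamma\in(\frac12,1]$, $\bar\gamma\in(\frac\gamma2,1+\frac\gamma2)$.
The data are measured by
$$
\|U_0\|_{X_0}=\|\lr^MU_0\|_2+\|\lr^5U_0\|_1,
$$
and the solution by
\begin{align*}
\|U\|_X=\sup_{t\ge0}\Big\{&\lt^{-\epsilon}\|\lr^MU\|_2
 +\lt^{\frac14}\big(\|\lr^3n\|_2+\|\lr^4|\na|^\gamma\psi\|_2\big)\\
&+\lt^{\frac12}\big(\|\lr^{\frac32}n\|_\infty
 +\||\na|^{\bar\gamma}\lr\psi\|_\infty+\|\vec u\|_2+\|\pp_x\psi\|_2\big)\\
&+\lt^{\frac34}\big(\|\lr\pp_xn\|_2+\|\pp_x\na\psi\|_2
 +\||\na|^\gamma\vec u\|_2+\|v\|_{L^2_xL^\infty_y}\big)\\
&+\lt\big(\|\lr\vec u\|_\infty+\|\lr\pp_xu\|_2+\|\lr\na v\|_2\big)\Big\}.
\end{align*}
Implicit constants may depend on $\lambda,P,M,\gamma,\bar\gamma$. All
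constants are uniform for $\lambda$ in compact subsets of $(-1,\infty)$.

\begin{thm}\label{main}
There is $\delta_0=\delta_0(\lambda,P,M,\epsilon)>0$ with the following
property. If $\|U_0\|_{X_0}\le\delta\le\delta_0$, then \eqref{pot} has a
global solution with $U\in C([0,\infty);H^M)$, unique in
$L^\infty_{\rm loc}([0,\infty);H^M)$. It satisfies
$$
\|n(t)\|_\infty+\|\na\psi(t)\|_\infty\lesssim\delta\lt^{-\frac12},\qquad
\|\vec u(t)\|_\infty\lesssim\delta\lt^{-1}.
$$
If $\gamma<1$, then $\|U\|_X\lesssim\delta$. If $\gamma=1$, the same bound
holds for every term of $\|U\|_X$ but one, and for that term
\begin{equation}\label{logbound}
\|\lr^4|\na|\psi(t)\|_2\lesssim\delta\lt^{-\frac14}\sqrt{\log(2+t)}.
\end{equation}
\end{thm}

The theorem in \cite{WW} is stated for small $|\lambda|$, and it asserts
$\|U\|_X\lesssim\delta$ for $\gamma=1$ as well. We do not prove this
endpoint assertion, because it is false.

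\begin{thm}\label{sharp}
Let $0<\delta\le\delta_0$. For every sufficiently large $T$ there are
Schwartz data with $\|U_0\|_{X_0}\le\delta$ whose solution satisfies
$$
\|\lr^4|\na|\psi(T)\|_2\gtrsim\delta\,T^{-\frac14}\sqrt{\log T}.
$$
\end{thm}

The linear estimate used at this point in \cite{WW} (Proposition 4.1 of
the arXiv version) requires strictly more than $4+\gamma$ derivatives in
$L^1$, while $X_0$ provides five. Any additional fraction of a derivative
removes the logarithm; see Remark \ref{extra}.

For incompressible fluids, global solutions near a uniform field were
constructed by Lin, Xu and Zhang \cite{LXZ}. In the compressible case, Hu
\cite{Hu} treated the plane under a condition on the deformation gradient,
Tan and Wang \cite{TW} a strip, and Wu and Zhu \cite{WZ} the torus; see
\cite{QSWX} for heat-conducting flow on the torus. The proof in \cite{WW}
reduces the linear system to a scalar equation of fourth order, derives
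more than a dozen families of bounds for its kernel, and estimates
$n,u,v,\psi$ separately. Recently Zhu \cite{Zhu} obtained global solutions
in $\R^2$ for data that are small in $H^3$ only, by means of seven coupled
energy functionals. That theorem gives uniform and time-integrated bounds,
but not the decay rates above. We use none of these results. Apart from
textbook inequalities, we quote only the local existence theorem.

The difficulty comes from one slow mode, essentially $n-\pp_y\psi$, which
diffuses only along the field. It is forced by
$\pp_y\big(v(n-\pp_y\psi)\big)$, and this term just fails to be integrable
in time. We remove it by using $z=\phi(t,x,y)$ in place of $y$. The fluid
does not cross the lines $z=\text{const}$, so the density $1+q$ and the
momentum $w$ in the new variables satisfy the linear equation
$$
\pp_tq+\pp_xw_1=0 .
$$
Every nonlinear term in the other equations, apart from two pressure
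terms, is the derivative of a product with a rapidly decaying factor. The
pressure terms are absorbed into the unknowns. For the linear flow no
eigenvalue is computed: its symbol is a symmetric matrix, and this turns
two Lyapunov inequalities into bounds for all sixteen entries of the
Green's matrix.

The ingredients have precedents. A stream function as coordinate is the
von Mises transformation, and flux coordinates are common in plasma
physics. In stability proofs, field lines have been straightened within
the Lagrangian formulation \cite{LXZ,AZ,CHZ}; our coordinates are
Lagrangian only across the field. The good behavior of the total pressure
is exploited in \cite{DWZ,WZ,Zhu}. Our quadratic correction is a normal
form in the sense of Shatah \cite{Sh}, and it does the work of an
integration by parts in time in \cite{WW}. The slowly growing energy
estimate also follows \cite{WW}. Lyapunov functionals with cross terms in
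Fourier space go back to \cite{Ka,UKS}.

Section \ref{s:rep} changes coordinates and derives the integral
representation. Section \ref{s:lin} treats the linear flow, and Section
\ref{s:en} the local theory and the energy. The bootstrap argument is
closed in Section \ref{s:boot}. Theorem \ref{main} is deduced in Section
\ref{s:back} and Theorem \ref{sharp} in Section \ref{s:end}. The appendix
proves two lemmas on the change of variables.

\section{Integral representation}\label{s:rep}

This section rewrites \eqref{pot} in flux coordinates and solves it by
Duhamel's formula. Throughout, $U\in C([0,T];H^M)$ is a solution with
$\|U\|_\infty\le\frac12$. Since $\na\psi_0\in L^1$, we may subtract a
constant so that $\|\psi_0\|_2\lesssim\|\na\psi_0\|_1$. Then
$\psi(t)\in L^2$, because $\pp_t\psi=-v-\vec u\cdot\na\psi$.

The letter $\Phi$ stands for any smooth function, defined on a
neighborhood of the values of its argument. We use Moser's inequalities
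\cite[Chapter 2]{Ma},
\begin{equation}\label{moser}
\|\pp^\alpha f\,\pp^\beta g\|_2\lesssim
\|f\|_\infty\|\na^kg\|_2+\|g\|_\infty\|\na^kf\|_2,\qquad k=|\alpha|+|\beta|,
\end{equation}
and $\|\Phi(f)-\Phi(0)\|_{H^k}\lesssim\|f\|_{H^k}$ for bounded $f$.
Multiplication by a function in $H^7\subset W^{5,\infty}$ is bounded on
$H^s$ for $0\le s\le7$, on $W^{k,1}$ for $k\le5$, and on the H\"older
spaces $C^s$ for $s\le2$.

\subsection{Flux coordinates}
As $\pp_y\phi\ge\frac12$, the map $(x,y)\mapsto(x,z)=(x,\phi(t,x,y))$ is a
diffeomorphism of $\R^2$. Write its inverse as
$$
y=z+h(t,x,z),
$$
so that $h=-\psi$ at corresponding points. A function keeps its name in
both coordinate systems. Derivatives in the variables $(t,x,z)$ are denoted
by $\pp_\tau,\pp_1,\pp_2$, and we put $D=(\pp_1,\pp_2)$, $h_j=\pp_jh$ and
$J=1+h_2$. The chain rule gives
\begin{equation}\label{chain}
\pp_t=\pp_\tau-\frac{\pp_\tau h}J\pp_2,\quad
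\pp_x=\pp_1-\frac{h_1}J\pp_2,\quad \pp_y=\frac1J\pp_2,\quad
\vec b=\frac{(1,h_1)}J,\quad J\,\vec b\cdot\na=\pp_1 .
\end{equation}
The equation for $\phi$ becomes
\begin{equation}\label{heq}
\pp_\tau h+uh_1=v.
\end{equation}
From \eqref{chain} and \eqref{heq}, for a vector field $F$ and a scalar $f$,
\begin{equation}\label{piola}
\begin{aligned}
J\,\na\cdot F&=\pp_1(JF_1)+\pp_2(F_2-h_1F_1),\\
J\big(\pp_tf+\na\cdot(f\vec u)\big)&=\pp_\tau(Jf)+\pp_1(Jfu).
\end{aligned}
\end{equation}

The map is bi-Lipschitz, so it preserves $L^p$ norms up to constants. The
next lemma is proved in Appendix \ref{a:norms}.

\begin{lemma}\label{norms}
The norms of $H^s$ $(0\le s\le8)$, $\dot H^{1/2}$, $C^{7/4}$ and $W^{6,1}$
taken in $(x,y)$ and in $(x,z)$ are equivalent. The constants depend only
on an upper bound for $\|\na\psi\|_{H^7}$.
\end{lemma}

Norms of $U$ and $\psi$ are taken in $(x,y)$. Norms of the new unknowns,
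and their Fourier transforms, are taken in $(x,z)$.

\subsection{Linearization}
Define $q=\rho J-1$ and $w=(w_1,w_2)=\rho J\vec u$, and form the vectors
$$
W=(q,Dh,w),\qquad V=(h_1,w),\qquad \Gamma=(\pp_1W,Dw).
$$
Pointwise, $U$ and $W$ are smooth functions of each other that vanish at
the origin. Every component of $DV$ is a component of $\Gamma$. We call a
quantity \emph{good} if its components are finite sums of terms
\begin{equation}\label{good}
\Phi(W)\,W\,V,\qquad \Phi(W)\,V\,DW,\qquad \Phi(W)\,W\,\Gamma,
\end{equation}
where each factor $W,V,DW,\Gamma$ stands for one of its components. A first
derivative of a term of the first kind is good. In particular
\begin{equation}\label{uw}
\vec u-w=-\frac{q\,w}{1+q}\quad\text{and}\quad \na\vec u-Dw\quad\text{are good.}
\end{equation}
Let $\cL$ be the operator $L$ with $\na$ replaced by $D$.

\begin{prop}\label{system}
The new unknowns satisfy
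\begin{equation}\label{flux}
\begin{cases}
\pp_\tau q+\pp_1w_1=0,\\
\pp_\tau h-w_2=g,\\
\pp_\tau w_1-(\cL w)_1+\pp_1\big(\nu q-\nu h_2+\sigma_1\big)=D\cdot S_1,\\
\pp_\tau w_2-(\cL w)_2+\pp_2\big(\nu q-(1+\nu)h_2+\sigma_2\big)-\pp_1h_1
 =D\cdot S_2 .
\end{cases}
\end{equation}
Here $\sigma=(\sigma_1,\sigma_2)$ is a smooth function of $(q,Dh)$ that
vanishes to second order at the origin, and
$$
N=(S_1,S_2,g,\pp_1\sigma,\pp_\tau\sigma)\quad\text{is good.}
$$
\end{prop}

\begin{proof}
The first equation is \eqref{piola} with $f=\rho$. The second is
\eqref{heq}, with $g=-qv-uh_1$. Both $g$ and $Dg$ are good.

Let $\Pi=P(\rho)-P(1)+\frac12(|\vec b|^2-1)$. Multiply the momentum
equation in \eqref{mhd} by $J$ and use \eqref{chain} and \eqref{piola}:
$$
\pp_\tau w+\pp_1(uw)-JL\vec u+
\begin{pmatrix}
\pp_1(J\Pi+1-J^{-1})-\pp_2(h_1\Pi)\\ \pp_2\Pi-\pp_1(h_1/J)
\end{pmatrix}=0 .
$$
Since $\rho=(1+q)/J$ and $|\vec b|^2=(1+h_1^2)/J^2$, the functions
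$$
\sigma_1=J\Pi+1-J^{-1}-(\nu q-\nu h_2),\qquad
\sigma_2=\Pi-\big(\nu q-(1+\nu)h_2\big)
$$
depend only on $(q,Dh)$ and vanish to second order. The terms $uw$,
$h_1\Pi$ and $h_1/J-h_1$ are good. By \eqref{piola},
$JL\vec u=D\cdot(\mathbf a(Dh)D\vec u)$ for a smooth tensor $\mathbf a$
with $D\cdot(\mathbf a(0)Dw)=\cL w$, and the difference
$$
\mathbf a(Dh)D\vec u-\mathbf a(0)Dw
=\big(\mathbf a(Dh)-\mathbf a(0)\big)Dw+\mathbf a(Dh)D(\vec u-w)
$$
is good. This gives the last two equations with good $S_1,S_2$. Finally,
$\pp_1\sigma$ is a sum of terms $\Phi(W)W\pp_1W$, and by the first two
equations
\begin{equation}\label{sigt}
\pp_\tau\sigma\ \text{ is a sum of terms }\
\Phi(W)\,W\,(\pp_1w_1,\;Dw_2+Dg).
\end{equation}
Both are good.
\end{proof}

\subsection{Symmetrization}
Let $\zeta=(\xi,\eta)$ be the frequency dual to $(x,z)$, and put
$$
r=|\zeta|,\quad \omega=\frac\xi r,\quad \Lambda=\sqrt{r^2+\nu\eta^2},\quad
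a_0=\frac{\sqrt\nu\,\xi r}\Lambda,\quad a_3=\frac{\nu\xi\eta}\Lambda .
$$
Thus $\Lambda\sim r$ and $|a_3|\lesssim|a_0|\sim|\xi|$. The symbol of
$-\cL$ is the real symmetric matrix $\cB=r^2I+\lambda\zeta\otimes\zeta$,
which is at least $\min(1,1+\lambda)r^2I$. Define
\begin{equation}\label{Theta}
\Theta=(\Theta_0,\Theta_1,\Theta_2,\Theta_3)
=\Big(\frac{\sqrt\nu\,r}\Lambda\,\hat q,\ \hat w_1,\ \hat w_2,\
\frac{\nu\eta}\Lambda\,\hat q-i\Lambda\hat h\Big).
\end{equation}
Then $|\Theta|\sim|\widehat W|$, and
$$
ia_0\Theta_0+ia_3\Theta_3=i\xi(\nu\hat q-i\nu\eta\hat h),\qquad
i\Lambda\Theta_3=i\nu\eta\hat q+\Lambda^2\hat h .
$$
Hence \eqref{flux} takes the form
\begin{equation}\label{ode}
\pp_\tau\Theta+\cA\Theta=-(0,i\xi\hat\sigma_1,i\eta\hat\sigma_2,0)
+(0,\,i\zeta\cdot\widehat S_1,\,i\zeta\cdot\widehat S_2,\,-i\Lambda\hat g),
\end{equation}
where, with rows and columns numbered from $0$ to $3$,
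$$
\cA=\begin{pmatrix}
0&ia_0&0&0\\
ia_0&\cB_{11}&\cB_{12}&ia_3\\
0&\cB_{21}&\cB_{22}&i\Lambda\\
0&ia_3&i\Lambda&0
\end{pmatrix}=\cA^{\mathsf T}.
$$
We write $G(t)=e^{-t\cA}$. For $f\in\mathbb C^4$ we use the seminorms
$$
[f]_0=|f|,\qquad [f]_1=|\omega||f|+|f_1|+|f_2|,\qquad
[f]_2=|\omega||f_1|+|f_2|\le[f]_1 .
$$
They control the quantities to be estimated:
\begin{equation}\label{dict}
|\widehat W|+r|\hat h|\lesssim[\Theta]_0,\qquad
|\widehat V|+r^{-1}|\widehat\Gamma|\lesssim[\Theta]_1,\qquad
|\widehat{\pp_1w_1}|+|\widehat{Dw_2}|\lesssim r[\Theta]_2 .
\end{equation}

\subsection{Final integral representation}
Let $\chi$ be the indicator function of $\{r\le1\}$.

\begin{prop}\label{duhamel}
We have $\Theta=\Theta^L+\Theta^N$, where
\begin{equation}\label{rep}
\Theta^L(t)=G(t)\Tin,\qquad
\Theta^N(t)=-\Sigma(t)+\int_0^tG(t-s)(F^a+F^b)(s)\,ds
\end{equation}
and $\Tin=\Theta(0)+\Sigma(0)$. The vectors $\Sigma,F^a,F^b$ satisfy
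\begin{equation}\label{force}
\begin{gathered}
|\Sigma|\lesssim|\hat\sigma|,\qquad \Sigma_1=\Sigma_2=0,\qquad
\Sigma_0=0\ \text{ for } r>1,\\
|F^a|\lesssim\chi|\widehat{\pp_\tau\sigma}|,\qquad
|F^b|\lesssim r|\widehat N|,\qquad F^b_0=0 .
\end{gathered}
\end{equation}
\end{prop}

\begin{proof}
Put
$$
s_0=\frac\Lambda{\sqrt\nu\,r}\Big(\hat\sigma_1-\frac{\nu\eta^2}{\Lambda^2}\hat\sigma_2\Big),
\qquad s_3=\frac\eta\Lambda\hat\sigma_2,\qquad \Sigma=(\chi s_0,0,0,s_3).
$$
Then $|s_0|+|s_3|\lesssim|\hat\sigma|$,
$a_0s_0+a_3s_3=\xi\hat\sigma_1$ and $\Lambda s_3=\eta\hat\sigma_2$. So
$\cA\Sigma$ cancels the first term on the right of \eqref{ode}, up to
$(1-\chi)a_0s_0$. More precisely,
$(\pp_\tau+\cA)(\Theta+\Sigma)=F^a+F^b$ with $F^a=\chi\pp_\tau\Sigma$ and
$$
F^b=(0,\,i\zeta\cdot\widehat S_1,\,i\zeta\cdot\widehat S_2,\,-i\Lambda\hat g)
+(1-\chi)(0,\,-ia_0s_0,\,0,\,\pp_\tau s_3).
$$
The last vector is supported in $r>1$ and is bounded by a multiple of
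$|\widehat{\pp_1\sigma}|+|\widehat{\pp_\tau\sigma}|$. This proves
\eqref{force}, and \eqref{rep} is Duhamel's formula.
\end{proof}

The $L^1$ hypothesis survives the change of variables in the following
form, proved in Appendix \ref{a:data}.

\begin{lemma}\label{data}
If $\|U_0\|_{X_0}\le\delta$ and $\delta$ is small, then
$|\Tin|\lesssim\delta\langle r\rangle^{-5}$.
\end{lemma}

\section{Fourier analysis on the linear flow}\label{s:lin}

This section bounds the matrix $G(t)$. Three scalar functions appear:
$$
\mu=\min(r^2,1),\qquad \kappa=\min(r^2,\omega^2),\qquad m=(1+\mu t)^{-\frac12}.
$$
The fast components are damped at rate $\mu$ and the slow one at rate
$\kappa$. Note that $\kappa\le\mu\le\min(r,r^2)$, $\kappa\le|\xi|$ and
$\omega^2\mu\le\kappa$. The last inequality gives
$\omega^2(1+\mu t)\le1+\kappa t$, so that
\begin{equation}\label{omega}
|\omega|e^{-c\kappa t}\lesssim m\,e^{-c\kappa t/2}.
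\end{equation}
The constant $c>0$ may decrease from line to line.

\subsection{Pointwise estimates}

\begin{prop}\label{green}
Entry by entry,
\begin{equation}\label{matrix}
|G(t)|\lesssim e^{-c\kappa t}
\begin{pmatrix}
1&m&m^2&m\\ m&m^2&m^2&m^2\\ m^2&m^2&m^2&m^2\\ m&m^2&m^2&m^2
\end{pmatrix}.
\end{equation}
Consequently, for $f\in\mathbb C^4$ and $j=0,1,2$,
\begin{align}
[G(t)f]_j&\lesssim m^je^{-c\kappa t}|f|,\label{G1}\\
[G(t)f]_j&\lesssim m^{\min(j+1,2)}e^{-c\kappa t}|f|\qquad\text{if } f_0=0.\label{G2}
\end{align}
\end{prop}

\begin{proof}
We may assume $\xi\ne0$. Let $f(t)$ solve $f'+\cA f=0$, and write
$\mathbf f=(f_1,f_2)$. Then
\begin{equation}\label{diss}
(|f|^2)'=-2\,\overline{\mathbf f}\cdot\cB\mathbf f\le-cr^2|\mathbf f|^2 .
\end{equation}
The cross terms
$$
I_0=\frac\kappa{a_0}\operatorname{Re}(if_0\bar f_1),\qquad
I_3=\frac\mu\Lambda\operatorname{Re}(if_3\bar f_2)
$$
satisfy $|I_0|\lesssim|f_0||f_1|$ and $|I_3|\lesssim|f_2||f_3|$. We
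differentiate them, and use
$\kappa r^2/|\xi|=\kappa r/|\omega|\le r\sqrt\kappa$:
\begin{align*}
I_3'&\le-\mu|f_3|^2+C\mu|\mathbf f|^2+C\mu r|f_3||\mathbf f|
 \le-\tfrac12\mu|f_3|^2+Cr^2|\mathbf f|^2,\\
I_0'&\le-\kappa|f_0|^2+\kappa|f_1|^2+C\kappa|f_0||f_3|
 +Cr\sqrt\kappa\,|f_0||\mathbf f|\\
&\le-\tfrac12\kappa|f_0|^2+C\mu|f_3|^2+Cr^2|\mathbf f|^2 .
\end{align*}
Fix a small $c_*>0$. The functional $E_0=|f|^2+c_*I_3+c_*^2I_0$ is
comparable to $|f|^2$, and $E_0'\le-c\kappa E_0$. Therefore
\begin{equation}\label{all}
|f(t)|\lesssim e^{-c\kappa t}|f(0)|.
\end{equation}

We claim that the other three components gain a factor $m$:
\begin{equation}\label{fast}
|\mathbf f(t)|+|f_3(t)|\lesssim m\,e^{-c\kappa t}|f(0)|.
\end{equation}
If $\kappa=r^2$, then $\kappa=\mu$ and \eqref{all} implies \eqref{fast}.
Otherwise $\kappa=\omega^2$. The functional
$E_1=|\mathbf f|^2+|f_3|^2+c_*I_3$ is comparable to
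$|\mathbf f|^2+|f_3|^2$, and
$$
E_1'\le-c\big(r^2|\mathbf f|^2+\mu|f_3|^2\big)+2|a_0||f_0||f_1|
\le-c\mu E_1+C\kappa|f_0|^2 .
$$
Integrating over $[t/2,t]$ and using \eqref{all}, we find
$$
E_1(t)\lesssim\Big(e^{-c\mu t}+\frac\kappa\mu\Big)e^{-c\kappa t}|f(0)|^2 .
$$
Since $\kappa/\mu\le m^2(1+\kappa t)$, this proves \eqref{fast}.

The rest is algebra. By \eqref{fast}, rows $1,2,3$ of $G$ are
$O(me^{-c\kappa t})$. So are columns $1,2,3$, because $G=G^{\mathsf T}$.
The identity $G(t)=G(t/2)^2$ then gives $G_{jk}=O(m^2e^{-c\kappa t})$ for
$j,k\ge1$. The $(3,0)$ entry of the identity $\cA G=G\cA$ reads
$$
a_3G_{10}+\Lambda G_{20}=a_0G_{31}.
$$
Hence $|G_{02}|=|G_{20}|\lesssim|\omega|\,me^{-c\kappa t}$, and
\eqref{omega} completes the proof of \eqref{matrix}. The bounds \eqref{G1}
and \eqref{G2} follow from \eqref{matrix} and \eqref{omega}.
\end{proof}

\subsection{Estimates in $L^p$-space}
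In polar coordinates $\omega=\cos\vartheta$, and
\begin{equation}\label{angle}
\int_0^{2\pi}e^{-ct\cos^2\vartheta}\,d\vartheta+\int_0^1e^{-ctr^2}\,dr
\lesssim\lt^{-\frac12}.
\end{equation}
At high frequency this is all we need. At low frequency the weights below
decay at the rates of the heat kernel.

\begin{lemma}\label{Lp}
Let $1\le p\le\infty$ and $0\le\theta:=\beta+\frac1p\le j$. Then
$$
\|r^\beta m^j\|_{L^p(r\le1)}\lesssim\lt^{-\frac\theta2},\qquad
\|r^\beta m^je^{-c\kappa t}\|_{L^p(r\le1)}\lesssim\lt^{-\frac\beta2-\frac1p}.
$$
\end{lemma}

\begin{proof}
For $r\le1$ we have $m\le1$ and $rm\le(1+t)^{-1/2}$. Thus
$$
r^\beta m^j\le r^{-\frac1p}(rm)^\theta\lesssim r^{-\frac1p}\lt^{-\frac\theta2}.
$$
For $p<\infty$ the factor $r^{-1/p}$ turns $r\,dr\,d\vartheta$ into
$dr\,d\vartheta$, which gives the first bound. For the second, use
$e^{-c\kappa t}\le e^{-ctr^2}+e^{-ct\cos^2\vartheta}$ and \eqref{angle} to
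gain a further factor $\lt^{-1/(2p)}$. The case $p=\infty$ is immediate.
\end{proof}

\section{Local theory and energy estimates}\label{s:en}

Here we work in the original coordinates. With $Z=(n,\na\psi)$, the system
\eqref{pot} is
\begin{equation}\label{euler}
\begin{cases}
\pp_tZ+\vec u\cdot\na Z+(\na\cdot\vec u,\na v)
 =-(n\na\cdot\vec u,\ \pp_x\psi\na u+\pp_y\psi\na v),\\
\pp_t\vec u-L\vec u+\nu\na n+(0,\Delta\psi)=Q,
\end{cases}
\end{equation}
where $Q=-\vec u\cdot\na\vec u-\frac n\rho L\vec u+\sum\Phi(Z)Z\na Z$.
This is a symmetric hyperbolic--parabolic composite system, and we quote
the classical local theory \cite{Ka} (see also \cite{VK}).

\begin{prop}\label{local}
Let $s\ge3$ be an integer, $U_0\in H^s$ and $\|n_0\|_\infty\le\frac12$.
There is $T_0>0$, depending on the data only through an upper bound for
$\|U_0\|_{H^s}$, such that \eqref{pot} has a unique solution with
$U\in C([0,T_0];H^s)$, $\na\vec u\in L^2(0,T_0;H^s)$ and $\inf\rho>0$.
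\end{prop}

A solution in $L^\infty_{\rm loc}H^M$ belongs to this class with $s=M-1$.
This settles the uniqueness assertion of Theorem \ref{main}.

\begin{prop}\label{energy}
Let $\ell=\|\vec u\|_{W^{1,\infty}}$. As long as $\ell+\|Z\|_\infty$ is
sufficiently small,
$$
\|U(t)\|_{H^M}\lesssim\|U_0\|_{H^M}
\exp\Big(C\int_0^t\big(\ell+\|Z\|_\infty^2\big)\,ds\Big).
$$
\end{prop}

\begin{proof}
Put $\mathcal D=\|\na\vec u\|_{H^M}$ and
$$
\mathcal E^2=\sum_{|\alpha|\le M}\big(\nu\|\pp^\alpha n\|_2^2
+\|\pp^\alpha\na\psi\|_2^2+\|\pp^\alpha\vec u\|_2^2\big).
$$
Differentiate $\mathcal E^2$ in time, with the usual mollification at top
order. The linear coupling terms cancel, and $L$ contributes at most
$-c\mathcal D^2$. In the equation for $Z$, the term
$\vec u\cdot\na\pp^\alpha Z$ is integrated by parts, and \eqref{moser} is
applied to the commutator and to the right side. Together they contribute
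at most $C(\ell\mathcal E+\|Z\|_\infty\mathcal D)\mathcal E$. Again by
\eqref{moser},
$$
\|Q\|_{H^{M-1}}\lesssim(\ell+\|Z\|_\infty)\mathcal E+\|Z\|_\infty\mathcal D,
\qquad \|Q\|_1\lesssim\mathcal E^2 .
$$
The contribution of $Q$ is at most $C\ell\|Q\|_1$ for $\alpha=0$. For
$\alpha\neq0$ it is at most $C\|Q\|_{H^{M-1}}\mathcal D$, after one
integration by parts. Young's inequality and the smallness assumption give
$$
(\mathcal E^2)'+c\mathcal D^2\lesssim(\ell+\|Z\|_\infty^2)\mathcal E^2,
$$
and Gronwall's inequality finishes the proof.
\end{proof}

\section{The estimates in flux coordinates}\label{s:boot}

In this section we prove global existence and decay for $W$. It suffices
to treat $\epsilon\le\frac1{32}$. We use the Besov norm
$$
\|f\|_{B^k}=\|\hat f\|_{L^2(r\le1)}+\sup_{R\ge1}R^k\|\hat f\|_{L^2(R<r\le2R)},
$$
for which $H^k\subset B^k\subset H^s$ when $s<k$. Define
\begin{align*}
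Y(t)={}&\lt^{\frac14}\big(\|W\|_{B^4}+\|h\|_{\dot H^{1/2}}\big)
 +\lt^{\frac12}\big(\|W\|_{C^{7/4}}+\|h\|_\infty+\|V\|_2\big)\\
&+\lt^{\frac34}\big(\|\Gamma\|_{B^3}+\|w\|_{\dot H^{1/2}}\big)
 +\lt\big(\|V\|_{C^{7/4}}+\|\Gamma\|_\infty+\|(\pp_1w_1,Dw_2)\|_{H^1}\big)
\end{align*}
and
$$
K=K(T)=\sup_{0\le t\le T}\big\{\lt^{-\epsilon}\|U(t)\|_{H^M}+Y(t)\big\}.
$$

\begin{prop}\label{apriori}
There is $K_0>0$ such that $K\le K_0$ implies $K\lesssim\delta+K^2$, with
a constant independent of $T$.
\end{prop}

The proof occupies the next four subsections. In them $0\le t\le T$ and
$K$ is small.

\subsection{The highest norm}
We have $\|U\|_2\lesssim\|W\|_2\lesssim K\lt^{-1/4}$, and therefore
$$
\|U\|_{H^7}\lesssim\|U\|_2^{\frac18}\|U\|_{H^8}^{\frac78}\lesssim K .
$$
So Lemma \ref{norms} applies with constants independent of $t$. In
particular $\|W\|_{H^7}\lesssim K$, and the factors $\Phi(W)$ are uniformly
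bounded multipliers on $H^s$, $0\le s\le7$, and on $C^{7/4}$. Moreover
$$
\|\vec u\|_{W^{1,\infty}}\lesssim\|w\|_{C^{7/4}}\lesssim K\lt^{-1},\qquad
\|Z\|_\infty^2\lesssim K^2\lt^{-1}.
$$
If $CK_0\le\epsilon$, Proposition \ref{energy} yields
\begin{equation}\label{top}
\|W\|_{H^8}\lesssim\|U\|_{H^M}\lesssim\delta\lt^{CK}\lesssim\delta\lt^\epsilon .
\end{equation}
Of course we also have $\|W\|_{H^8}\lesssim K\lt^\epsilon$.

\subsection{Estimates on the nonlinear terms}

\begin{lemma}\label{nonlinear}
Every good quantity, and in particular $N$, is $O(K^2\lt^{-33/32})$ in
$H^4$. Furthermore,
$$
\|\sigma\|_1+\|\sigma\|_{H^3}\lesssim K^2\lt^{-\frac12},\qquad
\|\pp_1\sigma\|_1\lesssim K^2\lt^{-1},\qquad
\|\pp_\tau\sigma\|_1\lesssim K^2\lt^{-\frac54}.
$$
\end{lemma}

\begin{proof}
Use \eqref{moser}, except for the undifferentiated product $WV$, which is
bounded by $\|W\|_2\|V\|_\infty$. The $H^4$ norm of each term in
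\eqref{good} is then at most a multiple of
$$
\big(\|V\|_\infty+\|\Gamma\|_\infty\big)\|W\|_{H^5}+\|W\|_\infty\|\Gamma\|_{H^4}.
$$
By interpolation, and by splitting the frequencies at $R=\lt^{3/16}$,
\begin{align*}
\|W\|_{H^5}&\lesssim\|W\|_2^{\frac38}\|W\|_{H^8}^{\frac58}
 \lesssim K\lt^{-\frac3{32}+\epsilon},\\
\|\Gamma\|_{H^4}&\lesssim R\|\Gamma\|_{B^3}+R^{-3}\|W\|_{H^8}
 \lesssim K\lt^{-\frac9{16}+\epsilon}.
\end{align*}
Since $\epsilon\le\frac1{32}$, the first assertion follows. The others
follow from
$$
\|\sigma\|_1+\|\sigma\|_{H^3}\lesssim\|W\|_{H^3}^2,\qquad
\|\pp_1\sigma\|_1\lesssim\|W\|_2\|\Gamma\|_2
$$
and, by \eqref{sigt}, from
$\|\pp_\tau\sigma\|_1\lesssim\|W\|_2\big(\|(\pp_1w_1,Dw_2)\|_2+\|Dg\|_2\big)$.
\end{proof}

All time integrals below are of the form
\begin{equation}\label{conv}
\int_0^t\langle t-s\rangle^{-\alpha}\langle s\rangle^{-\frac{33}{32}}\,ds
\lesssim\lt^{-\alpha},\qquad 0\le\alpha\le1 .
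\end{equation}

\subsection{Low frequencies}
We claim that
\begin{equation}\label{low}
\|r^\beta[\Theta]_j\|_{L^p(r\le1)}\lesssim(\delta+K^2)\lt^{-\alpha},\qquad
\alpha=\frac\beta2+\frac1p,
\end{equation}
for each row of the table below. By \eqref{dict} and
$\|f\|_{C^{7/4}}\lesssim\|\langle r\rangle^{7/4}\hat f\|_1$, each row
bounds the low-frequency part of the norms in its last column. These are
all the norms in $Y$.
$$
\renewcommand{\arraystretch}{1.25}
\begin{array}{ccc|c|l}
\beta&j&p&\alpha&\text{norms controlled}\\ \hline
-\frac12&0&2&\frac14&\|W\|_{B^4},\ \|h\|_{\dot H^{1/2}}\\
-1&0&1&\frac12&\|W\|_{C^{7/4}},\ \|h\|_\infty\\
0&1&2&\frac12&\|V\|_2\\
\frac12&1&2&\frac34&\|\Gamma\|_{B^3},\ \|w\|_{\dot H^{1/2}}\\
0&1&1&1&\|V\|_{C^{7/4}},\ \|\Gamma\|_\infty\\
1&2&2&1&\|(\pp_1w_1,Dw_2)\|_{H^1}
\end{array}
$$
In every row $\theta=\beta+\frac1p$ satisfies
$0\le\theta\le\min(j,\frac32)$. By \eqref{G1} and Lemma \ref{Lp},
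$$
\|r^\beta[G(t)f]_j\|_{L^p(r\le1)}\lesssim\lt^{-\alpha}\|f\|_{L^\infty_\zeta}.
$$
If $f_0=0$, we use \eqref{G2}, H\"older's inequality with
$\frac1{p_1}=\frac1p-\frac12$, and Lemma \ref{Lp}:
$$
\|r^\beta[G(t)f]_j\|_{L^p(r\le1)}
\lesssim\|r^{\beta+1}m^{\min(j+1,2)}e^{-c\kappa t}\|_{L^{p_1}(r\le1)}
\|r^{-1}f\|_2\lesssim\lt^{-\alpha}\|r^{-1}f\|_2 .
$$
The lemma applies because
$\beta+1+\frac1{p_1}=\theta+\frac12\le\min(j+1,2)$. Now
$\|\Tin\|_{L^\infty_\zeta}\lesssim\delta$ by Lemma \ref{data}, while
\eqref{force} and Lemma \ref{nonlinear} give
$$
\|F^a\|_{L^\infty_\zeta}+\|r^{-1}F^b\|_2
\lesssim\|\pp_\tau\sigma\|_1+\|N\|_2\lesssim K^2\lt^{-\frac{33}{32}}.
$$
With \eqref{conv}, this bounds $\Theta^L$ and the integral in \eqref{rep}
as claimed.

It remains to bound $\Sigma$. We have $[\Sigma]_0\lesssim|\hat\sigma|$,
$[\Sigma]_1\lesssim|\omega||\hat\sigma|$ and $[\Sigma]_2=0$. Also
$$
|\hat\sigma|+r\sqrt t\,|\omega||\hat\sigma|
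\lesssim\|\sigma\|_1+\sqrt t\,\|\pp_1\sigma\|_1\lesssim K^2\lt^{-\frac12}.
$$
Hence $[\Sigma]_j\lesssim K^2\lt^{-1/2}m^j$ for $r\le1$. The first bound of
Lemma \ref{Lp} gives the decay exponent $\frac12+\frac\theta2$, which is at
least $\alpha=\frac1{2p}+\frac\theta2$. This proves \eqref{low}.

\subsection{High frequencies}
For $r>1$ we have $m\sim\lt^{-1/2}$, $\kappa=\omega^2$ and $F^a=0$. Lemma
\ref{data} and \eqref{G1} give
\begin{equation}\label{hiL}
[\Theta^L]_j\lesssim\delta\lt^{-\frac j2}r^{-5}e^{-c\omega^2t},\qquad j=0,1,2.
\end{equation}
Next, $\|r^3F^b\|_2\lesssim\|N\|_{H^4}$, and the norms
$\|r^3[\Sigma]_0\|_2$ and $\|r^3[\Sigma]_1\|_2$ are bounded by
$\|\sigma\|_{H^3}$ and $\|\pp_1\sigma\|_{H^2}$ respectively. So
\eqref{G2}, \eqref{conv} and Lemma \ref{nonlinear} give
\begin{equation}\label{hiN}
\|r^3[\Theta^N]_j\|_{L^2(r>1)}\lesssim K^2\lt^{-\frac{j+1}2},\qquad j=0,1.
\end{equation}
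We deduce, for $j=0,1$ and $R\ge1$, that
\begin{align}
\|r^{\frac74}[\Theta]_j\|_{L^1(r>1)}&\lesssim(\delta+K^2)\lt^{-\frac{j+1}2},\label{hi1}\\
\|r^2[\Theta]_2\|_{L^2(r>1)}&\lesssim(\delta+K^2)\lt^{-1},\label{hi2}\\
R^4\|[\Theta]_j\|_{L^2(R<r\le2R)}&\lesssim(\delta+K^2)\lt^{-\frac14-\frac j2}.\label{hi3}
\end{align}
For \eqref{hi1}, integrate \eqref{hiL} with the help of \eqref{angle}, and
combine \eqref{hiN} with $r^{-5/4}\in L^2(r>1)$. For \eqref{hi2}, use
\eqref{hiL} with $j=2$ and $[\Theta^N]_2\le[\Theta^N]_1$. The left side of
\eqref{hi3} is at most a multiple of
$$
\delta\lt^{-\frac14-\frac j2}+K^2R\lt^{-\frac{j+1}2},
$$
which suffices when $R\le\lt^{1/4}$. When $R>\lt^{1/4}$, it is at most a
multiple of $R^{-4}\|W\|_{H^8}\lesssim\delta\lt^{-1+\epsilon}$, by
\eqref{top}.

By \eqref{dict}, the bound \eqref{hi1} controls the high-frequency part of
the $L^\infty$ and $C^{7/4}$ norms in $Y$. The bound \eqref{hi2} controls
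that of the $H^1$ norm, and \eqref{hi3} controls the rest. Together with
\eqref{low} we obtain $Y(t)\lesssim\delta+K^2$. In view of \eqref{top},
Proposition \ref{apriori} is proved.

\subsection{Global existence}
Consider an interval $[0,T]$ on which the local solution exists and
$\|U\|_\infty\le\frac12$. By Lemma \ref{norms}, $(q,h,w)$ is bounded in
$H^8$ there, and by \eqref{flux} its time derivative is bounded in $L^2$.
It is therefore continuous with values in $H^5$, and this norm dominates
every norm in $Y$. Thus $K(T)$ is continuous, and $K(0)\lesssim\delta$. We
may choose $K_0$ so small that $K\le K_0$ forces $\|U\|_\infty\le\frac14$.
For $\delta\le\delta_0$, Proposition \ref{apriori} and the continuity
argument keep $K(T)\lesssim\delta$. The $H^M$ norm then stays bounded on
finite intervals. By Proposition \ref{local} the solution is global, and
\begin{equation}\label{final}
\lt^{-\epsilon}\|U(t)\|_{H^M}+Y(t)\lesssim\delta\qquad\text{for all } t\ge0 .
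\end{equation}

\section{The estimates on $n$, $u$, $v$ and $\psi$}\label{s:back}

We now read off Theorem \ref{main} from \eqref{final}. Lemma \ref{norms}
is used throughout to return to the variables $(x,y)$.

\subsection{The estimates on $u$ and $v$}
By \eqref{uw} and Lemma \ref{nonlinear}, $\vec u-w$ and $\na\vec u-Dw$ are
$O(\delta^2\lt^{-1})$ in $H^4\subset C^{7/4}$. Hence
$$
\lt^{\frac12}\|\vec u\|_2
+\lt^{\frac34}\big(\|\vec u\|_{\dot H^{1/2}}+\|\na\vec u\|_2\big)
+\lt\big(\|\vec u\|_{C^{7/4}}+\|(\pp_xu,\na v)\|_{H^1}\big)\lesssim\delta .
$$
The remaining velocity norms in $X$ follow from
\begin{gather*}
\|\lr\vec u\|_\infty\lesssim\|\vec u\|_{C^{7/4}},\qquad
\||\na|^\gamma\vec u\|_2\lesssim\|\vec u\|_{\dot H^{1/2}}+\|\na\vec u\|_2,\\
\|v\|_{L^2_xL^\infty_y}^2\lesssim\|v\|_2\|\pp_yv\|_2 .
\end{gather*}

\subsection{The estimates on $n$ and $\psi$}
The components of $Z=(n,\na\psi)$ are sums of terms $\Phi(W)W$. Also
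$\psi=-h$ and $\pp_x\psi=-h_1/J$. By \eqref{chain}, $\pp_xZ$ is a sum of
terms $\Phi(W)\pp_1W$ and a good quantity. Therefore, for $0\le s<4$,
\begin{gather*}
\|Z\|_{H^s}+\|\psi\|_{\dot H^{1/2}}\lesssim_s\delta\lt^{-\frac14},\qquad
\|\pp_xZ\|_{H^1}\lesssim\delta\lt^{-\frac34},\\
\|Z\|_{C^{7/4}}+\|\psi\|_\infty+\|\pp_x\psi\|_2\lesssim\delta\lt^{-\frac12}.
\end{gather*}
Since $0<\bar\gamma<\frac32$, a dyadic decomposition gives
$$
\|\lr^{\frac32}n\|_\infty+\||\na|^{\bar\gamma}\lr\psi\|_\infty
\lesssim\|Z\|_{C^{7/4}}+\|\psi\|_\infty .
$$
The only norm left is
$$
\|\lr^4|\na|^\gamma\psi\|_2\lesssim\|\psi\|_{\dot H^{1/2}}+\|Z\|_{H^{3+\gamma}}.
$$
For $\gamma<1$ this is $O(\delta\lt^{-1/4})$. For $\gamma=1$, splitting
the frequencies at $r=\lt$ gives
$$
\|Z\|_{H^4}^2\lesssim\|W\|_{H^4}^2
\lesssim\log(2+t)\,\|W\|_{B^4}^2+\lt^{-8}\|W\|_{H^8}^2,
$$
and \eqref{logbound} follows. The proof of Theorem \ref{main} is
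complete.\qed

\section{The endpoint $\gamma=1$}\label{s:end}

The idea is to let about $\log T$ dyadic shells contribute equally to the
$H^4$ norm at time $T$.

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $\varphi\in C_c^\infty(\R)$ be real and even, with $\varphi=1$ on
$[-1,1]$. Put $R=T^{1/(4M-16)}\le T^{1/4}$, and take
$$
\vec u_0=0,\qquad\psi_0=0,\qquad
\hat n_0=c_1\delta\langle r\rangle^{-5}\varphi(\xi\sqrt T/R)\,\varphi(\eta/R).
$$
By scaling, $\|\lr^5n_0\|_1$ is a fixed multiple of $c_1\delta$. Also
$$
\|n_0\|_{H^M}\lesssim c_1\delta R^{M-5}(R^2T^{-\frac12})^{\frac12}=c_1\delta .
$$
So $\|U_0\|_{X_0}\le\delta$ for a small $c_1$ independent of $T$. At $t=0$
the two coordinate systems coincide, and $q=n_0$. Let
$$
\Omega=\{1<r<R,\ |\omega|\le c_2T^{-\frac12}\},\qquad 0<c_2\le\tfrac12 .
$$
On $\Omega$ we have $\Sigma_0=0$, so
$|\Tin_0|\sim|\hat n_0|\sim\delta r^{-5}$. Lemma \ref{data} gives
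$|\Tin|\lesssim\delta r^{-5}$. By \eqref{diss},
$$
|\Theta^L_0(T)-\Tin_0|\le|a_0|\int_0^T|\Theta_1^L|\,dt
\lesssim|\omega|\sqrt T\Big(\int_0^Tr^2|\Theta_1^L|^2\,dt\Big)^{\frac12}
\lesssim c_2\delta r^{-5}.
$$
Fix $c_2$ small. Then $|\Theta_0^L(T)|\gtrsim\delta r^{-5}$ on $\Omega$,
whereas $|\Theta^L_3(T)|\lesssim\delta T^{-1/2}r^{-5}$ by \eqref{fast}.
From \eqref{Theta},
$$
i\Lambda\hat h=\sqrt\nu\,\frac\eta r\,\Theta_0-\Theta_3,
$$
and $|\eta|\ge r/2$ on $\Omega$. For large $T$, \eqref{hiN} now yields
\begin{align*}
\|r^5\hat h(T)\|_{L^2(\Omega)}
&\ge c\delta\|r^{-1}\|_{L^2(\Omega)}-CR\|r^3\Theta^N(T)\|_{L^2(r>1)}\\
&\ge c\delta T^{-\frac14}\sqrt{\log R}-C\delta^2T^{-\frac14}.
\end{align*}
Finally $\log R\sim\log T$, and
$\|\lr^4|\na|\psi\|_2\gtrsim\|Dh\|_{H^4}$ by Lemma \ref{norms}.
\end{proof}

\begin{rem}\label{extra}
Suppose in addition that $\|\lr^kU_0\|_1\le\delta$ for some $k\in(5,6)$.
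Then $\|U\|_X\lesssim\delta$ for $\gamma=1$ too. Indeed, Appendix
\ref{a:data} gives $|\Tin|\lesssim\delta\langle r\rangle^{-k}$, so that
$\|r^4\Theta^L\|_{L^2(r>1)}\lesssim\delta\lt^{-1/4}$. One then uses
\eqref{hiN} for $1<r\le\lt^{1/4}$ and \eqref{top} for $r>\lt^{1/4}$.
\end{rem}

\appendix
\section{}

\subsection{Proof of Lemma \ref{norms}}\label{a:norms}
A bi-Lipschitz map preserves, up to constants, the norms of $L^p$ and
$C^{3/4}$, and the double integral that defines $\dot H^{1/2}$. We have
$$
\pp_1=\pp_x+h_1\pp_y,\qquad \pp_2=(1+h_2)\pp_y .
$$
As a function of $(x,y)$, $Dh$ is bounded in $H^7$, because it is a smooth
function of $\na\psi$ vanishing at the origin. So, in the variables
$(x,y)$, the operators $\pp_1,\pp_2$ map $H^k$ to $H^{k-1}$ for
$1\le k\le8$, $W^{k,1}$ to $W^{k-1,1}$ for $1\le k\le6$, and $C^{7/4}$ to
$C^{3/4}$. Iterating, we bound each of these norms in $(x,z)$ by the same
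norm in $(x,y)$. In particular $\na\psi$ is bounded in $H^7$ as a function
of $(x,z)$. The formulas $\pp_x=\pp_1+(\pp_x\psi)\pp_2$ and
$\pp_y=(1+\pp_y\psi)\pp_2$ then give the converse in the same way.
Non-integer $s$ follows by interpolation.\qed

\subsection{Proof of Lemma \ref{data}}\label{a:data}
We have $|\Tin|\lesssim|\widehat W(0)|+|\hat\sigma(0)|$. Each component of
$W(0)$ and $\sigma(0)$ is a linear combination of components of $U_0$ and
of terms $\Phi(U_0)U_0U_0$. The latter are products of two $H^6$
functions, so they are $O(\delta^2)$ in $W^{6,1}$. By Lemma \ref{norms},
their Fourier transforms in $(x,z)$ are
$O(\delta^2\langle r\rangle^{-6})$.

Let $f$ be a component of $U_0$ with $\|\lr^kf\|_1\le\delta$, where
$5\le k<6$; the lemma is the case $k=5$. The Littlewood--Paley piece of
$f$ at frequency $2^l$, $l\ge0$, taken in $(x,y)$, has $L^1$ norm
$O(\delta2^{-kl})$. Splitting at a frequency $R\ge1$, we get $f=f'+f''$
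with
$$
\|f'\|_{W^{6,1}}\lesssim\delta R^{6-k},\qquad \|f''\|_1\lesssim\delta R^{-k}.
$$
By Lemma \ref{norms} the same bounds hold in $(x,z)$. Hence the Fourier
transform in $(x,z)$ satisfies
$|\hat f(\zeta)|\lesssim\delta\big(R^{6-k}\langle r\rangle^{-6}+R^{-k}\big)$.
Take $R=\langle r\rangle$.\qed

\end{document}
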